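\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\op}[1]{\operatorname{#1}}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cU}{\mathcal U}
\newcommand{\Kb}{\overline K}
\newcommand{\id}{\op{id}}
\newcommand{\coker}{\op{coker}}
\newcommand{\Tor}{\op{Tor}}
\newcommand{\CH}{\op{CH}}

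\title[Ulrich bundles and algebraic cycles]{Ulrich bundles and algebraic cycles \\ on a smooth projective hypersurface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a smooth complex hypersurface of degree at least two which either has dimension at most three, or is Fano of dimension at most five. We prove that Ulrich bundles and the line bundles $\cO_X(j)$ span the rational Grothendieck group of $X$. The proof rests on a construction, valid in every dimension, which turns an Ulrich sheaf on a subvariety of $X$ into an Ulrich bundle on $X$ and multiplies its class by an explicit nonzero constant. As an application, the Ulrich bundles on a very general quintic threefold span an infinite-dimensional space modulo algebraic equivalence.
\end{abstract}
\maketitle

\section{Introduction}

Let $S=\C[x_0,\dots,x_{n+1}]$ and let $f\in S$ be a form of degree $d\ge2$ defining a smooth hypersurface $X\subseteq\PP^{n+1}$ of dimension $n\geq 1$. A matrix factorization of $f$ is a pair of homogeneous square matrices with
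\[
AB=BA=f\cdot\id .
\]
By Eisenbud \cite{Eis}, the sheaves $\coker A$ are exactly the arithmetically Cohen--Macaulay (ACM) bundles on $X$, and every graded module over $S/(f)$ has a syzygy of this form.

Consequently, matrix factorizations account for all algebraic cycles on $X$. More precisely, ACM bundles span the vector space
\[
\Kb(X):=K_0(X)_\Q\big/\langle[\cO_X(j)]\mid j\in\Z\rangle ,
\]
which the Chern character identifies with the quotient of $\CH^*(X)_\Q$ by the span of the powers of the hyperplane class $h$. However, taking syzygies gives no control over the degrees of the entries of $A$.

The simplest matrix factorizations are those in which all entries of $A$ are linear. Then $\coker A$ is called an \textsf{Ulrich bundle}, and $A$ is a determinantal representation of a power of $f$. Backelin and Herzog \cite{BH} proved that every hypersurface has one; see also \cite{HUB,Bea}. It is natural to ask how much is lost by allowing only these.

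\begin{question}\label{q:main}
Do the classes of Ulrich bundles span $\Kb(X)$?
\end{question}

The answer is classically yes for quadrics, by the spinor bundles, for plane curves, and for cubic surfaces, by the twisted cubics; see \cite{Bea}. For other hypersurfaces, much of the literature concerns the possible ranks of Ulrich bundles \cite{BES,LRT,DRV}. We know of no earlier answer to Question~\ref{q:main} for surfaces of arbitrary degree in $\PP^3$. The existence theorem does not provide one, because it works in the same way for every $f$ and makes no reference to the subvarieties of $X$.

Our main result answers the question for all surfaces and threefolds, and for Fano fourfolds and fivefolds.

\begin{theorem}[= Theorem~\ref{thm:main}]\label{intro:main}
Suppose that $n\le3$, or that $n\le5$ and $d\le n+1$. For every coherent sheaf $\cG$ on $X$ there are an Ulrich bundle $\cE$ and an integer $m>0$ such that
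\[
[\cE]=m[\cG]\quad\text{in }\Kb(X).
\]
\end{theorem}

This is a statement about rational equivalence, and no genericity assumption is made on $X$. It follows from a construction that works in all dimensions. The input is an Ulrich sheaf (Definition~\ref{def:ulrich}) on a subvariety of $X$.

\begin{theorem}[= Theorem~\ref{thm:transfer}]\label{intro:transfer}
Let $Z\subseteq X$ be a subvariety of codimension $c\ge2$ in $\PP^{n+1}$, and let $\cU$ be an Ulrich sheaf on $Z$. There are an integer $s>0$ and Ulrich bundles $\cE_0,\dots,\cE_{d-1}$ on $X$ with
\[
[\cE_i]=\frac{s\,d^{c-1}}{(d-1)^c}\Bigg(\sum_{\zeta^d=1,\ \zeta\ne1}\frac{\zeta^{-i}}{(1-\zeta)^{c-1}}\Bigg)[\cU]\quad\text{in }\Kb(X).
\]
The coefficient is positive for some $i$ and negative for some $i$.
\end{theorem}

The idea is that $\cU$ lets us treat $Z$ as a linear subspace whose equations are matrices. It provides commuting matrices of linear forms $a_1,\dots,a_c,\ell_1,\dots,\ell_c$ satisfying
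\[
f\cdot\id=a_1\ell_1^{d-1}+\dots+a_c\ell_c^{d-1}.
\]
We factor the right-hand side, viewed as a polynomial in $2c$ variables, by the tensor product construction of \cite{BH,HUB}, and then substitute the matrices. The class of the resulting bundle can be computed before substituting, where it is determined by a single value of Hochster's theta pairing \cite{Hoc}.

To deduce Theorem~\ref{intro:main}, we use that every curve and every scroll over a curve supports an Ulrich sheaf (compare \cite{ES}). On a Fano hypersurface, a relation on $X\times X$ shows that scrolls suffice for cycles of dimension two.

We record two applications. Favero and Kelly \cite{FK} express the primitive Chern character of $\coker A$ as a polynomial in the Jacobian ring. Combined with their formula, our theorem describes the Noether--Lefschetz locus through determinantal representations.

\begin{corollary}\label{cor:NL}
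A smooth surface $X=Z(f)\subseteq\PP^3$ of degree at least two has Picard number greater than one if and only if $f$ has a matrix factorization $(A,B)$, with $A$ linear, such that
\[
\op{tr}\big(\partial_0A\,\partial_1B\,\partial_2A\,\partial_3B-\partial_0B\,\partial_1A\,\partial_2B\,\partial_3A\big)\notin\langle\partial_0f,\dots,\partial_3f\rangle .
\]
\end{corollary}

On a threefold, the cohomological Chern character of an Ulrich bundle depends only on its rank. Nevertheless, Ulrich bundles can fall into infinitely many independent deformation classes.

\begin{corollary}\label{cor:quintic}
If $n=3$, then $\CH^2(X)_\Q$ is spanned by $h^2$ and the second Chern classes of Ulrich bundles. If $X$ is a very general quintic threefold, then these classes span an infinite-dimensional space modulo algebraic equivalence.
\end{corollary}

We do not settle Question~\ref{q:main} in all dimensions. Outside the range of Theorem~\ref{intro:main}, what we prove is that Ulrich bundles span the subspace of $\Kb(X)$ generated by Ulrich sheaves on subvarieties; see Remark~\ref{rmk:open}.

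\section{A universal linear factorization}\label{sec:universal}

Fix $c\ge2$ and $d\ge2$. In this section $a_j$ and $\ell_j$ are variables of degree one, and we write
\[
P=\C[a_1,\dots,a_c,\ell_1,\dots,\ell_c],\qquad F=\sum_{j=1}^ca_j\ell_j^{d-1},\qquad R=P/(F).
\]
Both $P/(a):=P/(a_1,\dots,a_c)$ and $P/(\ell):=P/(\ell_1,\dots,\ell_c)$ are graded $R$-modules.

\subsection{The matrices}

We recall the construction of \cite{BH,HUB} in the case we need. Let $\omega$ be a primitive $d$th root of unity. Let $V$ be the vector space with basis $e_I$, where $I=(i_1,\dots,i_c)\in\{0,\dots,d-1\}^c$. Write $I+\varepsilon_j$ for the index obtained by adding $1$ to $i_j$ modulo $d$. Define endomorphisms of $V\otimes P$ by
\[
\delta_j(e_I)=\omega^{i_1+\dots+i_{j-1}}\cdot
\begin{cases}
\ell_j\,e_{I+\varepsilon_j}&\text{if }i_j<d-1,\\
a_j\,e_{I+\varepsilon_j}&\text{if }i_j=d-1,
\end{cases}
\qquad D=\delta_1+\dots+\delta_c .
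\]
Then $\delta_j^d=a_j\ell_j^{d-1}\cdot\id$, and $\delta_k\delta_j=\omega\,\delta_j\delta_k$ for $j<k$. By the $q$-binomial theorem, the relation $vu=\omega uv$ implies $(u+v)^d=u^d+v^d$. Induction on $c$ therefore gives
\begin{equation}\label{eq:Dd}
D^d=F\cdot\id .
\end{equation}

Put $|I|=i_1+\dots+i_c$. For $i\in\Z/d$, let $V_i$ be the span of the $e_I$ with $|I|\equiv i\pmod d$. It has dimension $d^{c-1}$. The operator $D$ restricts to square matrices of linear forms
\[
D_i\colon V_{i-1}\otimes P(-1)\longrightarrow V_i\otimes P .
\]
By \eqref{eq:Dd}, $D_i$ and the restriction of $D^{d-1}$ to $V_i\otimes P$ form a matrix factorization of $F$. Hence $M_i:=\coker D_i$ is a graded $R$-module.

\subsection{The classes of the cokernels}

Let $\overline G(R)$ be the rational Grothendieck group of finitely generated graded $R$-modules, modulo the relations $[R]=0$ and $[M(1)]=[M]$.

\begin{lemma}\label{lem:rankone}
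The vector space $\overline G(R)$ is spanned by $[P/(\ell)]$.
\end{lemma}

\begin{proof}
Graded $R$-modules are $\mathbb G_m$-equivariant sheaves on $\op{Spec}R$. We apply the localization sequence to the closed subset $\{\ell_1=\dots=\ell_c=0\}$. Its coordinate ring $P/(\ell)$ is a polynomial ring, so its equivariant Grothendieck group is generated by the twists of $P/(\ell)$.

On the open complement, $F=0$ is a nonzero linear condition on $(a_1,\dots,a_c)$. The group $\mathbb G_m$ acts freely there, and the quotient is the total space of a vector bundle of rank $c-1$ on $\PP^{c-1}$. By homotopy invariance, its Grothendieck group is generated by the pullbacks of the $\cO(j)$. These are the restrictions of the modules $R(j)$.
\end{proof}

For a finitely generated graded $R$-module $M$, Hochster's pairing \cite{Hoc} with $P/(a)$ is
\[
\theta(M):=\dim_\C\Tor^R_{2j}(M,P/(a))-\dim_\C\Tor^R_{2j+1}(M,P/(a)),\qquad j\gg0 .
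\]
Since $\partial F/\partial a_j=\ell_j^{d-1}$, the singular locus of $\op{Spec}R$ meets $\{a=0\}$ only at the origin. Thus the high Tor modules have finite length. They are $2$-periodic by \cite{Eis}, so the long exact sequence shows that $\theta$ is additive. It therefore defines a linear form on $\overline G(R)$.

\begin{proposition}\label{prop:class}
In $\overline G(R)$ we have $[M_i]=\mu_i\,[P/(a)]$, where
\begin{equation}\label{eq:mu}
\mu_i=\frac{d^{c-1}}{(d-1)^c}\sum_{\zeta^d=1,\ \zeta\ne1}\frac{\zeta^{-i}}{(1-\zeta)^{c-1}}\in\Q .
\end{equation}
Both signs occur among $\mu_0,\dots,\mu_{d-1}$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:rankone}, it is enough to show that $\theta(P/(a))\neq0$ and that $\theta(M_i)=\mu_i\,\theta(P/(a))$.

The periodic part of Tate's resolution \cite{Tat} of $P/(a)$ over $R$ is the exterior algebra $\Lambda^\bullet R^c$, graded by parity. Its differential is the sum of contraction with $(a_1,\dots,a_c)$ and exterior multiplication by $(\ell_1^{d-1},\dots,\ell_c^{d-1})$. Setting $a=0$ leaves the Koszul complex of a regular sequence in $\C[\ell]$. Its only homology is $\C[\ell]/(\ell_1^{d-1},\dots,\ell_c^{d-1})$, which sits in $\Lambda^c$. Hence
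\begin{equation}\label{eq:thetaa}
\theta(P/(a))=(-1)^c(d-1)^c .
\end{equation}

Similarly, $\theta(M_i)$ is the Euler characteristic of the $2$-periodic complex
\[
\cdots\xrightarrow{\ D^{d-1}\ }V_{i-1}\otimes\C[\ell]\xrightarrow{\ D\ }V_i\otimes\C[\ell]\xrightarrow{\ D^{d-1}\ }\cdots
\]
obtained by setting $a=0$, with $V_i\otimes\C[\ell]$ in even degree. When $a=0$, the operator $D$ raises the integer $|I|$ by exactly one. If we give $e_I$ degree $-|I|$, both differentials therefore have degree zero, and we can compute with Hilbert series.

The Hilbert series of $V$ is
\[
H(t)=\left(\frac{1-t^{-d}}{1-t^{-1}}\right)^{c},
\]
and that of $V_i$ is $\frac1d\sum_{\zeta^d=1}\zeta^iH(\zeta t)$. Thus
\[
\theta(M_i)=\lim_{t\to1}\ \frac1d\sum_{\zeta^d=1}\zeta^i(1-\zeta^{-1})\frac{H(\zeta t)}{(1-t)^c}.
\]
The term with $\zeta=1$ is zero. For $\zeta\ne1$, the quotient $H(\zeta t)/(1-t)^c$ tends to $(-d)^c/(1-\zeta^{-1})^c$. After replacing $\zeta$ by $\zeta^{-1}$, we find
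\[
\theta(M_i)=(-1)^cd^{c-1}\sum_{\zeta^d=1,\ \zeta\ne1}\frac{\zeta^{-i}}{(1-\zeta)^{c-1}} .
\]
Dividing by \eqref{eq:thetaa} gives \eqref{eq:mu}.

Finally, \eqref{eq:mu} writes the function $i\mapsto\mu_i$ as a combination of the nontrivial characters of $\Z/d$, with nonzero coefficients. So this function is not identically zero, while its values sum to zero.
\end{proof}

\section{The Ulrich bundles attached to a subvariety}\label{sec:transfer}

We return to the smooth hypersurface $X=Z(f)\subseteq\PP^{n+1}$ of degree $d\geq2$.

\subsection{Ulrich sheaves and commuting matrices}

\begin{definition}\label{def:ulrich}
Let $Z\subseteq\PP^{n+1}$ be a subvariety of dimension $k$. A nonzero coherent $\cO_Z$-module $\cU$ is an \textsf{Ulrich sheaf} if $\pi_*\cU\cong\cO_{\PP^k}^{\oplus r}$ for a finite linear projection $\pi\colon Z\to\PP^k$. We call $r$ the degree of $\cU$.
\end{definition}

The condition does not depend on $\pi$, and for $Z=X$ it is equivalent to having a square linear presentation matrix \cite[Proposition~2.1]{ES}.

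\begin{lemma}\label{lem:root}
Let $b$ be a complex form of degree $e\ge1$ in any number of variables. There is a square matrix $L$ of linear forms with $L^e=b\cdot\id$.
\end{lemma}

\begin{proof}
This is the usual generalized Clifford algebra construction; see \cite{BH}. Write $b=\lambda_1^e+\dots+\lambda_m^e$ with the $\lambda_i$ linear, and let $\eta$ be a primitive $e$th root of unity. On the vector space with basis $v_I$, $I\in(\Z/e)^m$, set $\gamma_j(v_I)=\eta^{i_1+\dots+i_{j-1}}v_{I+\varepsilon_j}$. The argument for \eqref{eq:Dd} shows that $L=\sum_j\lambda_j\gamma_j$ works.
\end{proof}

\begin{proposition}\label{prop:commuting}
Let $Z\subseteq X$ have codimension $c$ in $\PP^{n+1}$, and let $\cU$ be an Ulrich sheaf of degree $r$ on $Z$. For some $s>0$ there are pairwise commuting $rs\times rs$ matrices of linear forms $a_1,\dots,a_c,\ell_1,\dots,\ell_c$, acting on $N=S^{rs}$, such that
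\begin{enumerate}
\item $\sum_ja_j\ell_j^{d-1}=f\cdot\id$;
\item $a_1,\dots,a_c$ is a regular sequence on $N$;
\item the sheaf associated to $N/(a_1,\dots,a_c)N$ is $\cU^{\oplus s}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $k=n+1-c$. Choose coordinates $y_0,\dots,y_k,z_1,\dots,z_c$ on $\PP^{n+1}$ in which $\pi$ is given by the $y_i$, and put $T=\C[y_0,\dots,y_k]$. The graded $S$-module
\[
U=\bigoplus_{t\ge0}H^0(Z,\cU(t))
\]
sheafifies to $\cU$ and is isomorphic to $T^r$ as a graded $T$-module. Multiplication by $z_j$ is therefore given by an $r\times r$ matrix $C_j$ of linear forms in $y$. The $C_j$ commute. Since $Z\subseteq X$, they satisfy $f(y,C_1,\dots,C_c)=0$.

Set $a_j=z_j\cdot\id-C_j$, acting on $S^r=T^r[z_1,\dots,z_c]$. The $a_j$ commute, and $a_j$ is monic of degree one in $z_j$. Eliminating $z_1,\dots,z_c$ in turn shows that they form a regular sequence, with quotient $T^r$ on which $z_j$ acts as $C_j$. In other words, the quotient is $U$.

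Introduce variables $w_1,\dots,w_c$ and write
\[
f(y,z)-f(y,w)=\sum_{j=1}^c(z_j-w_j)\,b_j(y,z,w)
\]
with $b_j$ homogeneous of degree $d-1$. Substituting $w_j=C_j$ gives
\begin{equation}\label{eq:ab}
f\cdot\id=\sum_{j=1}^ca_j\,b_j(y,z,C).
\end{equation}
By Lemma~\ref{lem:root}, there are $s_j\times s_j$ matrices $L_j$ of linear forms in $y,z,w$ with $L_j^{d-1}=b_j\cdot\id$. Put $s=s_1\cdots s_c$ and
\[
N=S^r\otimes\C^{s_1}\otimes\dots\otimes\C^{s_c}.
\]
Let $a_j$ act on the factor $S^r$, and let $\ell_j=L_j(y,z,C)$ act on the factors $S^r\otimes\C^{s_j}$.

The block entries of all these operators lie in the commutative ring $S[C_1,\dots,C_c]$, and different $\ell_j$ use different factors $\C^{s_j}$. Hence the operators commute pairwise. Now (1) follows from \eqref{eq:ab}, while (2) and (3) were proved above.
\end{proof}

\subsection{Substitution}

\begin{lemma}\label{lem:twist}
Tensoring with $\cO_X(1)$ acts as the identity on $\Kb(X)$.
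\end{lemma}

\begin{proof}
Let $\iota\colon X\to\PP^{n+1}$ be the inclusion. For $\alpha\in K_0(X)$, the class $(1-[\cO_X(-d)])\alpha=\iota^*\iota_*\alpha$ comes from $K_0(\PP^{n+1})$, so it vanishes in $\Kb(X)$. The operator therefore has finite order on $\Kb(X)$. It is also unipotent, since $(1-[\cO_X(-1)])^{n+1}=0$. A unipotent operator of finite order on a $\Q$-vector space is the identity.
\end{proof}

\begin{theorem}\label{thm:transfer}
Let $Z\subseteq X$ be a subvariety of codimension $c\ge2$ in $\PP^{n+1}$, and let $\cU$ be an Ulrich sheaf of degree $r$ on $Z$. There are an integer $s>0$ and Ulrich bundles $\cE_0,\dots,\cE_{d-1}$ on $X$, each of rank $rsd^{c-2}$, such that
\[
[\cE_i]=s\mu_i\,[\cU]\quad\text{in }\Kb(X),
\]
with $\mu_i$ as in \eqref{eq:mu}. The coefficient $s\mu_i$ is positive for some $i$ and negative for some $i$.
\end{theorem}

\begin{proof}
The matrices of Proposition~\ref{prop:commuting} make $N$ a graded module over $P\otimes_\C S$, on which $F$ and $f$ act in the same way. Let $M$ be a finitely generated graded $R$-module. Using a finite free resolution of $M$ over $P$, we see that each $\Tor_j^P(M,N)$ is a finitely generated graded $S$-module. It is killed by $F$, hence by $f$, so it defines a coherent sheaf on $X$. Set
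\[
\Phi(M)=\sum_j(-1)^j\big[\Tor^P_j(M,N)^{\sim}\big]\in\Kb(X).
\]
This is additive in $M$. We have $\Phi(R)=rs[\cO_X]=0$, and $\Phi(M(1))=\Phi(M)$ by Lemma~\ref{lem:twist}. So $\Phi$ is a linear map $\overline G(R)\to\Kb(X)$.

By parts (2) and (3) of Proposition~\ref{prop:commuting},
\[
\Phi(P/(a))=s[\cU].
\]

Substituting the commuting matrices $a_j,\ell_j$ into $D_i$ gives a square matrix $A_i$ of linear forms over $S$, of size $rsd^{c-1}$. The same substitution in $D^{d-1}$ gives a matrix $B_i$ with $A_iB_i=B_iA_i=f\cdot\id$. Hence the sheaf $\cE_i:=\coker A_i$ is an Ulrich bundle on $X$. Comparing degrees in $\det A_i$ shows that its rank is $rsd^{c-2}$. Since $D_i$ is a free resolution of $M_i$ over $P$ and $A_i$ is injective,
\[
\Phi(M_i)=[\cE_i].
\]
The theorem follows by applying $\Phi$ to the identity of Proposition~\ref{prop:class}.
\end{proof}

\begin{example}
If $d=2$, then $\mu_i=(-1)^i$. For a maximal linear subspace of an even-dimensional quadric, we can take $r=s=1$, and $\cE_0,\cE_1$ are the two spinor bundles.
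\end{example}

\begin{example}
If $c=2$, the sum in \eqref{eq:mu} equals $\frac{d-1}{2}-i$ for $0\le i\le d-1$. So a curve $Z$ on a smooth surface in $\PP^3$ gives Ulrich bundles with
\[
\frac{c_1(\cE_i)}{\op{rank}\cE_i}\equiv\frac{d\,(d-1-2i)}{2(d-1)^2}\cdot\frac{[Z]}{\deg Z}\pmod{\Q h}.
\]
Here we use the existence of an Ulrich sheaf on $Z$, which is recalled in Lemma~\ref{lem:scroll}.
\end{example}

\section{Algebraic cycles on hypersurfaces of small dimension}

\subsection{Curves and scrolls}

We call a $k$-dimensional subvariety $Z\subseteq\PP^{n+1}$ a \textsf{scroll} if it is the image of a morphism $q\colon Y\to\PP^{n+1}$, where $p\colon Y\to C$ is a $\PP^{k-1}$-bundle over a smooth projective curve and $q$ embeds each fiber linearly. Taking $k=1$ and $Y=C$ the normalization shows that every curve is a scroll. The following is standard; for curves see \cite[\S4]{ES}.

\begin{lemma}\label{lem:scroll}
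Points and scrolls support Ulrich sheaves.
\end{lemma}

\begin{proof}
For a point, take the structure sheaf. For a scroll, choose a line bundle $\mathcal L$ on $C$ of degree $g(C)-1$ with no cohomology, and put $\mathcal K=(\mathbf Rq_*p^*\mathcal L)(1)$. Then $\mathbf R\Gamma(Z,\mathcal K(-j))=0$ for $1\le j\le k$. For $j=1$ this holds by the choice of $\mathcal L$. For $2\le j\le k$ it holds because $\cO_{\PP^{k-1}}(1-j)$ has no cohomology.

Let $\pi\colon Z\to\PP^k$ be a finite linear projection. Since $\cO,\cO(1),\dots,\cO(k)$ is a full exceptional collection on $\PP^k$, the complex $\pi_*\mathcal K$ is a direct sum of shifts of $\cO_{\PP^k}$. Taking cohomology in degree zero shows that the nonzero sheaf $(q_*p^*\mathcal L)(1)$ is Ulrich.
\end{proof}

\subsection{Cycles of dimension two on Fano hypersurfaces}

The next proposition is a surjectivity statement for the cylinder map. Results of this type go back to Lewis and Shimada; see \cite{Lew,Shi}, and \cite{Mbo} for cubics. We include a proof which applies to every smooth $X$.

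\begin{proposition}\label{prop:cylinder}
If $n\geq3$ and $2\le d\le n+1$, then $\CH_2(X)_\Q$ is spanned by $h^{n-2}$ and the classes of two-dimensional scrolls contained in $X$.
\end{proposition}

\begin{proof}
Expand
\[
f(ux+vy)=\sum_{i=0}^df_i(x,y)\,u^{d-i}v^i .
\]
On $X\times X$ we have $f_0=f_d=0$. Let $g_1,\dots,g_{n-d+1}$ be general linear combinations of the Pl\"ucker forms $x_iy_j-x_jy_i$. Then
\[
\sigma=(f_1,\dots,f_{d-1},g_1,\dots,g_{n-d+1})
\]
is a section of a direct sum of $n$ line bundles of the form $\cO(i,j)$ on $X\times X$.

Let $W$ be the projective variety of lines in $X$ on which all $g_j$ vanish, and let $\Sigma\subseteq X\times X$ be the set of pairs lying on a common line of $W$. The zero set of $\sigma$ is $\Delta\cup\Sigma$, where $\Delta$ is the diagonal.

The lines through a general point $x\in X$ are free. They form a family of dimension $n-d$, which is empty if $d=n+1$. For general $g_j$, none of these lines belongs to $W$, so $\Delta\not\subseteq\Sigma$. Thus $\Delta$ is an irreducible component of the zero set, of the expected dimension $n$. The localized top Chern class of $\sigma$ \cite[\S14.1]{Ful} now gives a relation
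\begin{equation}\label{eq:diagonal}
m[\Delta]+\Gamma=Q(h_1,h_2)\quad\text{in }\CH_n(X\times X).
\end{equation}
Here $m>0$, the cycle $\Gamma$ is supported on $\Sigma$, and $Q$ is a polynomial in the two hyperplane classes.

The set $\Sigma$ is the image of the fiber square of the universal line over $W$. By the projective bundle formula and resolution of singularities, $\Gamma$ is a rational combination of classes
\[
\Gamma'=h_1^ih_2^j\cdot(q\times q)_*[Y\times_BY],\qquad i,j\in\{0,1\},
\]
where $B$ is a smooth projective variety mapping to $W$, and $X\xleftarrow{q}Y\xrightarrow{p}B$ is the corresponding family of lines. For $\alpha\in\CH_2(X)_\Q$, we have
\[
\Gamma'_*\alpha=h^j\cdot q_*p^*\big(p_*q^*(h^i\alpha)\big).
\]
If $j=1$, this is a multiple of $h^{n-2}$, because $d\,h\cdot\beta=\iota^*\iota_*\beta$ for every cycle $\beta$ on $X$. If $j=0$, it is the image under $q_*p^*$ of a $1$-cycle on $B$, so it is a combination of scrolls. Finally, $Q(h_1,h_2)_*\alpha$ is a multiple of $h^{n-2}$. Applying \eqref{eq:diagonal} to $\alpha$ completes the proof.
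\end{proof}

\subsection{Proof of the main theorem and its corollaries}

\begin{theorem}\label{thm:main}
Suppose that $n\le3$, or that $n\le5$ and $d\le n+1$. Then every element of $\Kb(X)$ has a positive integer multiple which is the class of an Ulrich bundle.
\end{theorem}

\begin{proof}
We first check that, for every $k$, the space $\CH_k(X)_\Q$ is spanned by $h^{n-k}$ and the classes of proper subvarieties of $X$ supporting Ulrich sheaves.
\begin{itemize}
\item For $k=n$ there is nothing to prove.
\item For $k\le1$ and $k<n$, this is Lemma~\ref{lem:scroll}.
\item For $k=n-1\ge2$, we have $\op{Pic}X=\Z h$ by the Lefschetz theorem.
\item For $k=2$ and $n\in\{4,5\}$, combine Proposition~\ref{prop:cylinder} with Lemma~\ref{lem:scroll}.
\item For $k=3$ and $n=5$, the Fano variety $X$ has $\CH_0(X)=\Z$. Under this hypothesis, Bloch and Srinivas \cite[Theorem~1]{BS} show that the Abel--Jacobi map is injective, up to torsion, on homologically trivial cycles of codimension two. Since $H^3(X,\Q)=0$ and $H^4(X,\Q)=\Q h^2$, we get $\CH^2(X)_\Q=\Q h^2$.
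\end{itemize}
These cases cover all possibilities.

Filter $K_0(X)_\Q$ by dimension of support. The $k$th graded piece is $\CH_k(X)_\Q$. The structure sheaf of a $k$-dimensional linear section maps to $h^{n-k}$, and it vanishes in $\Kb(X)$. An Ulrich sheaf on a $k$-dimensional subvariety $Z$ maps to a positive multiple of $[Z]$. By induction on $k$, it follows that $\Kb(X)$ is spanned by Ulrich sheaves $\cU$ on proper subvarieties.

By Theorem~\ref{thm:transfer}, each of $[\cU]$ and $-[\cU]$ is a positive rational multiple of the class of an Ulrich bundle. So every element of $\Kb(X)$ is a combination of classes of Ulrich bundles with positive rational coefficients. Clear denominators and take the direct sum.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:NL}]
Griffiths' residue map identifies $H^{1,1}_{\op{prim}}(X)$ with the part of degree $2d-4$ of the Jacobian ring. By \cite[Theorem~1.3]{FK}, the displayed trace corresponds to a nonzero constant times the primitive part of $c_1(\coker A)$. If the trace is nonzero in the Jacobian ring, the Picard number is therefore greater than one.

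Conversely, suppose that $\mathcal L$ is a line bundle whose first Chern class has nonzero primitive part. Theorem~\ref{thm:main} gives an Ulrich bundle $\cE$ with $c_1(\cE)\equiv m\,c_1(\mathcal L)$ modulo $\Q h$, for some $m>0$. Take $A$ to be the linear presentation matrix of $\cE$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:quintic}]
On a threefold hypersurface we have $c_1(\cE)\in\Z h$, so $\op{ch}_2(\cE)\equiv-c_2(\cE)$ modulo $\Q h^2$. The map $\op{ch}_2\colon\Kb(X)\to\CH^2(X)_\Q/\Q h^2$ is surjective, so the first statement follows from Theorem~\ref{thm:main}.

For a very general quintic threefold, Clemens \cite{Cle} proved that the rational vector space of homologically trivial $1$-cycles modulo algebraic equivalence has infinite dimension. Together with the first statement, this proves the second.
\end{proof}

\begin{remark}\label{rmk:open}
In any dimension and degree, Theorem~\ref{thm:transfer} applies to curves and scrolls, and also to complete intersections, which support Ulrich sheaves by \cite{HUB}. In particular, if $n=2k$, the primitive cohomology class of any $k$-dimensional subvariety of one of these types is a rational multiple of the primitive Chern character of an Ulrich bundle. The first case of Question~\ref{q:main} that we leave open is that of fourfolds of degree at least six. There it would suffice to show that $\CH_2(X)_\Q$ is spanned by surfaces supporting Ulrich sheaves.
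\end{remark}

\end{document}
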